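# A short proof that fair many-to-one matching is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boehmer and Koana proved that Max-Min Fair Matching and MoV Fair Matching are fixed-parameter tractable in the number $k$ of right-side vertices, even if every right-side vertex must be used. We prove this in about a page, with one flow network and one exchange argument. The proof gives deterministic time $k^{O(k)}$ times a polynomial in all four cases, which improves three of the four known bounds. Separately, we show that the MoV problem with arbitrary size bounds is W[1]-hard.

## 1. Introduction

### The problems

The input is a bipartite graph $G=(U\cup V,E)$, a coloring $\mathrm{col}\colon U\to C$, and an integer $\ell\ge 0$. Put $k=|V|$. A *matching* assigns every $u\in U$ to one of its neighbors. Write $m_{vc}$ for the number of vertices of color $c$ assigned to $v$. A matching is

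- **Max-Min fair** if, for every $v$, the largest and the smallest of the numbers $(m_{vc})_{c\in C}$ differ by at most $\ell$;
- **MoV fair** (margin of victory) if, for every $v$, the largest and the second largest of these numbers, counted with multiplicity, differ by at most $\ell$.

For MoV we assume $|C|\ge2$, adding an unused color if necessary. Each problem asks whether a fair matching exists.

*Size bounds* $p,q$ require in addition that $p\le\sum_c m_{vc}\le q$ for every $v$. The plain problem has $(p,q)=(0,|U|)$, and the *non-empty* variant has $(p,q)=(1,|U|)$. Throughout, running times omit a factor polynomial in the input length.

### Previous results

Stoica et al. [11] introduced the MoV problem and solved it in polynomial time for constant $k$. The main result of Boehmer and Koana [3, Section 4] is that both problems, plain or non-empty, are fixed-parameter tractable in $k$. (We refer throughout to the arXiv version of [3].) Javadi and Shokouhi [7] studied structural parameters of the Max-Min problem; for the parameter $k$ they reuse the integer program of [3].

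Boehmer and Koana asked whether their result extends to arbitrary size bounds. Koutecký, Lassota and Ligthart [9, Theorem 13] recently answered yes for Max-Min. They use their new algorithm for 4-block integer programming, whose running time is doubly exponential in the block dimensions. Their theorem does not cover MoV.

| Problem | Previously | This paper (deterministic) |
|---|---|---|
| Max-Min, plain | $k^{O(k)}$ [3] | $k^{O(k)}$ |
| Max-Min, non-empty | $2^{2^{O(k)}}$ [3] | $k^{O(k)}$ |
| MoV, plain or non-empty | $k^{O(k^2)}$, randomized but derandomizable [3] | $k^{O(k)}$ |
| Max-Min, any size bounds | $f(k)$ for a computable $f$ [9] | $k^{O(k)}$ |
| MoV, any size bounds | asked in [3] | W[1]-hard |

### What is new

Our main contribution is a short proof of the following theorem, which contains the main result of [3].

**Theorem 1.** *Max-Min Fair Matching and MoV Fair Matching, plain or non-empty, can be solved deterministically in time $k^{O(k)}$. For Max-Min this holds with arbitrary size bounds.*

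Section 2 is the entire proof. The proof in [3] uses a separation theorem for supermodular functions, a doubly exponential guessing scheme for non-emptiness, two auxiliary problems, separate exchange lemmas for $\ell=0$ and $\ell>0$, and color coding. Two observations replace all of this.

1. Only one threshold per right-side vertex has to be an integer variable. Once the thresholds are fixed, the rest is a flow problem, including the size bounds.
2. MoV fairness is certified by any two colors that reach the threshold, and these need not be the two most frequent colors. This freedom lets us take them from a list of $2k$ colors known in advance.

Like [3], we rely on the Lenstra–Kannan algorithm. It is the only outside result used in Section 2.

**Theorem LK** (Lenstra [10], Kannan [8], Frank and Tardos [6]; for this form see [4, Theorem 1]). *Feasibility of a system of linear inequalities with integer coefficients, in $d$ integer variables and any number of real variables, can be decided deterministically in time $d^{O(d)}$ times a polynomial in the input length.*

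Sections 3 and 4 are independent complements. Section 3 shows that the simplification does not depend on allowing real variables: the pure integer case of Theorem LK, which is what [3] uses, already gives the bounds of [3] or better. Section 4 proves the hardness result.

**Credit.** Per-vertex thresholds appear in [3]. So does the idea of moving vertices of a color that is frequent in a neighborhood, on which Lemma 3 builds. Flow networks like the one in Lemma 2 are standard in fair clustering; see Bercea et al. [2]. Bandyapadhyay, Fomin and Simonov [1] solve a fair assignment problem by a mixed integer program, with a number of integer variables that grows with the number of color classes.

## 2. Proof of Theorem 1

Call a family $(S_v)_{v\in V}$ of color sets a *witness* for a matching if there are integers $t_v\ge0$ such that, for every $v\in V$,

$$
m_{vc}\le t_v+\ell\quad\text{for all }c\in C,
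\qquad\qquad
m_{vc}\ge t_v\quad\text{for all }c\in S_v. \tag{1}
$$

Both fairness notions have this form.

- A matching is Max-Min fair if and only if the family with all $S_v=C$ is a witness.
- A matching is MoV fair if and only if it has a witness with all $|S_v|=2$.

Indeed, (1) says that the largest count at $v$ is at most $t_v+\ell$, and it forces the smallest count (respectively, the second largest) to be at least $t_v$. Conversely, given a fair matching, let $t_v$ be the smallest (respectively, second largest) count. For MoV, let $S_v$ consist of two most frequent colors at $v$.

**Lemma 2.** *Given $(S_v)_{v\in V}$ and integers $p,q$, one can decide in time $k^{O(k)}$ whether some matching has witness $(S_v)$ and obeys the size bounds $p,q$.*

*Proof.* Consider the following network on the nodes $\{s\}\cup U\cup(V\times C)\cup V$. Its bounds depend on the unknowns $t_v$.

| Arc | Present for | Flow must lie in |
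|---|---|---|
| $s\to u$ | $u\in U$ | $[1,1]$ |
| $u\to(v,\mathrm{col}(u))$ | $uv\in E$ | $[0,1]$ |
| $(v,c)\to v$ | $v\in V,\ c\in S_v$ | $[t_v,\ t_v+\ell]$ |
| $(v,c)\to v$ | $v\in V,\ c\notin S_v$ | $[0,\ t_v+\ell]$ |
| $v\to s$ | $v\in V$ | $[p,q]$ |

For fixed integers $t_v\ge0$, the integral circulations within these bounds correspond exactly to the matchings that satisfy (1) and the size bounds. The unit of flow leaving $u$ selects its partner, and the arc $(v,c)\to v$ carries $m_{vc}$.

Flow conservation and the bounds are linear in the flow values and the $t_v$ jointly. Use Theorem LK to decide whether this polynomial-size system has a solution in which the $k$ variables $t_v\ge0$ are integers and the flow values are real. If not, no such matching exists.

If there is a solution, then all its arc bounds are integers, and the usual rounding gives an integral circulation. By conservation, no node meets exactly one arc with non-integer flow. So these arcs, if there are any, contain a cycle (ignoring directions). Push flow around this cycle until one of its arcs first reaches an integer value. This violates no bound and reduces the number of non-integer arcs. Repeat until none is left. ∎

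Taking all $S_v=C$ proves Theorem 1 for Max-Min.

For MoV it remains to find the pairs $S_v$. Let $\deg_c(v)$ be the number of neighbors of $v$ of color $c$. Let $L_v$ consist of the $2k$ colors with the largest $\deg_c(v)$, breaking ties arbitrarily. If $|C|<2k$, let $L_v=C$.

**Lemma 3.** *If there is a MoV fair matching, then there is one with a witness consisting of pairs $S_v\subseteq L_v$. If the given matching is non-empty, we can also ensure that every $v$ receives a vertex whose color is in $S_v$.*

*Proof.* Start with the given matching, with $S_v$ two most frequent colors at $v$ and $t_v$ the second largest count. Then (1) holds.

Suppose that $a\in S_v\setminus L_v$ for some $v$. Then $|L_v|=2k$. The sets $S_w$, $w\in V$, contain at most $2k$ colors in total, and one of these, namely $a$, lies outside $L_v$. Hence some color $b\in L_v$ lies in no $S_w$. By the choice of $L_v$,

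$$\deg_b(v)\ \ge\ \deg_a(v)\ \ge\ m_{va}.$$

So, as long as $m_{vb}<m_{va}$, we can reassign to $v$ one more of its neighbors of color $b$. Do this until $m_{vb}\ge m_{va}$, and then replace $a$ by $b$ in $S_v$.

Condition (1) still holds with the same thresholds. Only counts of color $b$ have changed. At $v$, the new count of $b$ is the larger of the old values $m_{va}$ and $m_{vb}$, so it lies in $[t_v,t_v+\ell]$. At any $w\ne v$, the count of $b$ has not increased, and $b\notin S_w$.

This step reduces $\sum_w|S_w\setminus L_w|$ by one. After at most $2k$ steps, $S_w\subseteq L_w$ for all $w$.

Finally, no step decreases $\sum_{c\in S_w}m_{wc}$ for any $w$. If the given matching is non-empty, these sums start positive, so they stay positive. ∎

To solve MoV, plain or non-empty, apply Lemma 2 to every choice of pairs $S_v\subseteq L_v$, and accept if some call accepts. A matching with such a witness is MoV fair. By Lemma 3, some call accepts on every yes-instance. There are at most $\binom{2k}{2}^k=k^{O(k)}$ calls, each taking time $k^{O(k)}$. This completes the proof of Theorem 1. ∎

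## 3. Complement: pure integer programs suffice

We now show how to replace Lemma 2 if one allows only the pure integer case of Theorem LK. This gives time $2^{2^{O(k)}}$ for non-empty Max-Min, as in [3], and $k^{O(k)}$ for the other three cases of [3].

For $W\subseteq V$, let $\gamma_c(W)$ be the number of vertices of color $c$ with a neighbor in $W$. Let $\nu_c(W)$ be the number of vertices of color $c$ with all their neighbors in $W$.

**Lemma 4.** *Let $0\le\lambda_v\le\mu_v$ be integers. The vertices of color $c$ can be assigned so that $\lambda_v\le m_{vc}\le\mu_v$ for all $v$ if and only if*

$$
\sum_{v\in W}\lambda_v\le\gamma_c(W)
\quad\text{and}\quad
\sum_{v\in W}\mu_v\ge\nu_c(W)
\qquad\text{for all }W\subseteq V. \tag{2}
$$

These are the inequalities for which [3] uses its separation theorem. The classical Mendelsohn–Dulmage argument is enough.

*Proof.* Necessity is clear. For sufficiency, keep only the left vertices of color $c$. Replace each $v$ by $\mu_v$ copies, and call $\lambda_v$ of them compulsory.

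Hall's theorem says that a set of vertices on one side can be covered by a one-to-one matching if each of its subsets $Z$ has at least $|Z|$ neighbors. The first inequality gives this condition for the compulsory copies: take $W$ to be the set of originals of $Z$. The second gives it for the left side: take $W=N_G(Z)$.

Now take a one-to-one matching that covers the compulsory copies, and enlarge it to a maximum one by augmenting paths. Augmentation never uncovers a vertex. The result also covers the left side, because it is maximum and some matching covers that side. ∎

**Plain problems.** Without size bounds, the colors can be assigned independently once the thresholds are fixed. For each color $c$, write down (2) with $\mu_v=t_v+\ell$, with $\lambda_v=t_v$ if $c\in S_v$, and with $\lambda_v=0$ otherwise. This is a program in the $k$ integer variables $t_v\ge0$ with $2^{k+1}|C|$ inequalities, and it replaces Lemma 2.

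**Non-empty MoV.** By Lemma 3 we may also guess, for each $v$, a color of $S_v$ that $v$ receives. There are $2^k$ guesses. For that color, use as $\lambda_v$ a new integer variable $t'_v$ with $t'_v\ge1$ and $t_v\le t'_v\le t_v+\ell$.

**Non-empty Max-Min.** To *pin* $u\in U$ to a neighbor $v$ is to delete all other edges at $u$. A non-empty fair matching exists exactly when we can pin $k$ distinct vertices, one to each $v$, so that the resulting graph has a fair matching.

The plain Max-Min program depends on the graph only through the functions $\alpha=\min_c\gamma_c$ and $\beta=\max_c\nu_c$. Each pin lowers each $\gamma_c(W)$ by 0 or 1 and raises each $\nu_c(W)$ by 0 or 1. So at most $(k+1)^{2^{k+1}}$ pairs $(\alpha,\beta)$ arise from at most $k$ pins.

We list them by processing the colors one at a time. Maintain the set of attainable triples $(R,\alpha,\beta)$, where $R\subseteq V$ is the set of vertices that already have a pin. Start with $R=\emptyset$ and the functions of $G$.

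For color $c$ and each stored triple, try every way of pinning distinct vertices of color $c$ to distinct vertices outside $R$, including pinning none. There are at most $(2^k+1)^k$ ways, since vertices with equal color and neighborhood are interchangeable. If the new functions of color $c$ are $\gamma'_c\le\gamma_c$ and $\nu'_c\ge\nu_c$, then the new pair is $(\min(\alpha,\gamma'_c),\max(\beta,\nu'_c))$.

At the end, solve the program for every triple with $R=V$. The total time is $2^{2^{O(k)}}$.

## 4. Complement: MoV with size bounds is hard

Lemma 2 allows any size bounds, but the exchange in Lemma 3 changes sizes. This limitation is unavoidable unless FPT = W[1].

**Theorem 5.** *MoV Fair Matching with size bounds is W[1]-hard in $k$, even if $\ell=0$, $p=q$, and every vertex of $U$ has degree at most two.*

*Proof.* We reduce from Multicolored Clique. Its input is a graph with $h\ge2$ parts $X_1,\dots,X_h$, the vertices of each part being numbered $1,\dots,n$. It asks for a clique with one vertex in each part, and is W[1]-hard in $h$ [5].

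*Step 1: a vector problem.* Put $T=hn\ge2$. We use nonnegative integer vectors with one coordinate for each ordered pair $(i,j)$, $i\ne j$, and one extra coordinate. Define $r=h+\binom h2$ families of vectors.

- The family of $X_i$ has a vector for each $x\in X_i$, with entry $x$ in all coordinates $(i,j)$, $j\ne i$.
- The family of $\{X_i,X_j\}$ has a vector for each edge between $x\in X_i$ and $y\in X_j$, with entry $n-x$ at $(i,j)$ and $n-y$ at $(j,i)$.

All other pair coordinates are zero, and the extra coordinate makes the entries of each vector sum to $T$. The target $g$ has entry $n$ in every pair coordinate, and its extra coordinate makes its entries sum to $rT$.

A choice of one vector from each family sums to $g$ exactly when the chosen edges join the chosen vertices. So such a choice exists exactly when the clique does.

Rename the families $A_1,\dots,A_r$ and the coordinates $1,\dots,d$. Put $D_j=\sum_i\sum_{a\in A_i}a_j$.

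*Step 2: the matching instance.* Let $V=\{v_1,\dots,v_r,w_1,\dots,w_d\}$ and $\ell=0$. A *private* neighbor is a new left vertex of degree one.

- For each $i$ and each $a\in A_i$, create a new color with $T$ *shared* vertices. For each $j$, exactly $a_j$ of them have neighborhood $\{v_i,w_j\}$.
- Give each $v_i$ exactly $T$ private neighbors of one new color. Give each $w_j$ exactly $T$ private neighbors in each of two new colors.
- Put $\sigma(v_i)=2T$, $\sigma(w_j)=2T+D_j-g_j$, and $p=q=\max_{v\in V}\sigma(v)$. Give each $v\in V$ a further $p-\sigma(v)$ private neighbors, each with a color of its own.

The instance has polynomial size, and $k=r+d=O(h^2)$. The size bounds say exactly that each $v_i$ receives $T$ shared vertices and each $w_j$ receives $D_j-g_j$.

No color has more than $T$ vertices, so fairness always holds at $w_j$. Fairness holds at $v_i$ exactly when it receives $T$ vertices of a second color. Since $T\ge2$, this must be the color of some vector $a^i\in A_i$. Thus fairness and the size bound both hold at $v_i$ exactly when the shared vertices it receives form one such color class.

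In that case all other shared vertices go to the vertices $w_j$, and $w_j$ receives $D_j-\sum_i a^i_j$ of them. Hence the instance has a solution if and only if $\sum_i a^i=g$ for some choice of $a^i\in A_i$. ∎
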